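\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openq}[theorem]{Open Question}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ko}{\textnormal{\textsc{ko}}}
\newcommand{\non}{\textnormal{non}}
\newcommand{\adpt}{\textnormal{adpt}}

\title{The Approximation Error of Knock-Out with Adversarial Comparators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The knock-out algorithm looks for the largest of $n$ numbers by repeatedly pairing the remaining numbers at random and discarding the losers. We analyze it when an adversary decides every comparison between numbers at most $1$ apart. The known guarantee for this algorithm is an error of $\log n$, one unit per round. Acharya, Falahatgar, Jafarpour, Orlitsky, and Suresh asked what approximation it really achieves.

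We determine its worst-case error probability up to a constant factor. For every integer $1\le k\le\log n$, the probability that the error exceeds $k-1$ is $\Theta(2^{-k(k+1)/2})$, against both non-adaptive and adaptive adversaries. In particular, the expected error is bounded independently of $n$. For large $n$, no bracket of another shape lowers this probability by more than a constant factor.

Bounded error depends on keeping future pairings hidden. If the adversary sees the whole random bracket, the worst-case error is $\sqrt{2\log n}\pm O(\log\log n)$ with high probability. As an application of the main result, a knock-out of $n-1$ Scheff\'e tests selects among $n$ densities with a constant expected approximation factor.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
A knock-out tournament finds the maximum of $n$ numbers with $n-1$ comparisons, the fewest possible, arranged in $\log n$ rounds. It has no redundancy, since one lost match removes an input for good. It therefore appears ill suited to unreliable comparisons.

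Robust versions of the algorithm add redundancy. Under random noise, each match is repeated, with more repetitions in later rounds~\cite{FRPU94,FOPS17}. Repetition is useless in the model of Ajtai, Feldman, Hassidim, and Nelson~\cite{AFHN15}, where a comparison between close numbers is decided by an adversary. Algorithms for this model save random samples of the contestants for a final round-robin, or filter the contestants through pivots~\cite{AFHN15,AFJOS16,GKKNWZ20,AGS21}.

These safeguards address the possibility that the best remaining value drops a little in every round. Acharya et al.~\cite[Section 5.1]{AFJOS16} left open how far it drops in the unmodified algorithm. We show that the total drop is bounded in expectation, and we find its tail.

The reason is that the adversary has two conflicting needs. To remove the best input, it needs many inputs that are almost as good. But once such inputs are common, they eliminate the poor inputs that the adversary would like to promote.

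\subsection{Density estimation by elimination}
Suppose we have samples from an unknown density and a list of $n$ candidates. The Scheff\'e test~\cite{DL01} compares two candidates, and is reliable when one is about three times closer to the truth than the other. On a logarithmic scale it is an adversarial comparator~\cite{AFJOS16}. For a knock-out of Scheff\'e tests, the round-by-round analysis gives an approximation factor of $3^{\log n}$. Our tail bound reduces this to a constant in expectation.

\subsection{Organization}
Section~\ref{sec:prelim} gives the model, and Section~\ref{sec:results} compares our results with earlier work. Section~\ref{sec:simple} contains the lower bounds and two preparatory lemmas. The main upper bound is proved in Section~\ref{sec:main} and applied to density estimation in Section~\ref{sec:density}. Section~\ref{sec:public} treats public brackets.

\section{Notation and preliminaries}
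\label{sec:prelim}
Logarithms are to base $2$. The inputs are real numbers $\cX=(x_1,\ldots,x_n)$ with maximum $x^*$. A comparison returns the larger of two inputs if they differ by more than $1$. Otherwise an adversary, who knows $\cX$, names the winner.

We assume $n=2^h$. The upper bound of Theorem~\ref{thm:main} extends to all $n$ by padding with very small dummy inputs.

\begin{center}
\fbox{\begin{minipage}{0.72\textwidth}
\textbf{Algorithm} $\ko$ -- Knock-out\\
\textbf{input:} $\cX$\\
\hspace*{2em}\textbf{while} more than one input survives\\
\hspace*{4em}draw a uniformly random perfect matching of the survivors\\
\hspace*{4em}compare each pair and discard the loser\\
\textbf{output:} the last survivor
\end{minipage}}
\end{center}

Equivalently, we place the inputs uniformly at random on the leaves of a complete binary tree, the \emph{bracket}, and reveal its pairings one round at a time. There are two standard adversaries.
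\begin{itemize}
\item A \emph{non-adaptive} adversary chooses the winner of every pair before the algorithm runs.
\item An \emph{adaptive} adversary chooses as the algorithm runs. We let it see all earlier rounds and the entire matching of the current round.
\end{itemize}
Following~\cite{AFJOS16}, let $\cE_n^{\cA,\non}(t)$ and $\cE_n^{\cA,\adpt}(t)$ be the probability that algorithm $\cA$ outputs a value below $x^*-t$, maximized over inputs and over adversaries of the given type.

Our upper bounds use only one property of the comparator.

\begin{definition}
\label{def:levels}
Nonnegative integers assigned to the inputs are \emph{levels} if, in every comparison, the winner's level is at most the loser's level plus one.
\end{definition}

The numbers $\lceil x^*-x_i\rceil$ are levels, and $x^*$ has level $0$. In the upper bounds we allow the adversary every outcome consistent with Definition~\ref{def:levels}. We will repeatedly use the following consequence of the definition.
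\begin{equation}
\label{eq:onestep}
\text{Within any subtree, the least surviving level rises by at most one per round.}
\end{equation}
Between rounds, $N$ denotes the number of survivors and $A_j$ the number of survivors of level at most $j$. A \emph{state} is the multiset of surviving levels.

The following input turns out to be the worst one, up to a constant factor.

\begin{example}[Ladder]
\label{ex:ladder}
Let $z_0,z_1,\ldots,z_k$ have values $0,-1,\ldots,-k$, and let all other inputs have value $-k-2$. Whenever the adversary has a choice, it lets the smaller value win, breaking ties by index. Then $z_i$ beats $z_{i-1}$, and every $z_i$ beats all inputs of value $-k-2$.
\end{example}

\section{Previous and new results}
\label{sec:results}
Ajtai et al.~\cite{AFHN15} showed that a deterministic algorithm needs a superlinear number of comparisons to guarantee any constant error. They also gave a randomized algorithm with error $3$ and $O(n)$ comparisons. Acharya et al.~\cite{AFJOS16} obtained error $2$ with probability $1-\epsilon$ using $O(n\log\frac1\epsilon)$ comparisons. For fixed $\epsilon$, their modified knock-out obtains error $3$ with $n+o(n)$ comparisons.

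The same paper considered the two usual algorithms that make exactly $n-1$ comparisons. Sequential selection can have error of order $\log n/\log\log n$, even in random order. For knock-out, the authors noted the bound $\log n$ and reported simulations in which the error exceeded $3$ with constant probability. Our main result answers their question about this algorithm.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $t\ge0$ and $k=\lfloor t\rfloor+1$. If $k\le\log n$, then
\[
2^{-k(k+1)/2}\;\le\;\cE_n^{\ko,\non}(t)\;\le\;\cE_n^{\ko,\adpt}(t)\;\le\;C\,2^{-k(k+1)/2}.
\]
If $k>\log n$, both error probabilities are zero.
\end{theorem}

Thus the best approximation that $\ko$ achieves with probability $1-\epsilon$ is
\[
\min\left\{\sqrt{2\log(1/\epsilon)},\ \log n\right\}\pm O(1).
\]
Theorem~\ref{thm:brackets} shows that the balanced bracket is optimal up to the constant $C$ when $n$ is large. Theorem~\ref{thm:public} shows that publishing the bracket raises the error to about $\sqrt{2\log n}$. Table~\ref{tab} summarizes the comparison.

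\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
algorithm & comparisons & error with probability $1-\epsilon$\\ \hline
knock-out with quick-select~\cite{AFJOS16} & $O(n\log\frac1\epsilon)$ & $2$\\ \hline
modified knock-out~\cite{AFJOS16} & $n+o(n)$ & $3$\\ \hline
sequential~\cite{AFJOS16} & $n-1$ & $\Omega(\log n/\log\log n)$\\ \hline
knock-out, earlier bound~\cite{AFJOS16} & $n-1$ & at most $\log n$\\ \hline
knock-out, Theorem~\ref{thm:main} & $n-1$ & $\sqrt{2\log(1/\epsilon)}\pm O(1)$\\ \hline
public bracket, Theorem~\ref{thm:public} & $n-1$ & $\sqrt{2\log n}\pm O(\log\log n)$\\ \hline
\end{tabular}
\caption{Worst-case error for fixed $\epsilon$ and large $n$}
\label{tab}
\end{table}

The upper bound also applies to an arbitrary tournament graph (Corollary~\ref{cor:tournament}). This contrasts with the work of Fischer, Procaccia, and Samorodnitsky~\cite{FPS11}, who showed that balanced voting trees with independent random leaves can perform poorly when the winner is judged by its out-degree.

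Two limitations should be noted. The constant $C$ given by our proof is large. Also, we do not settle the main open problem in this model, the deterministic complexity of error $2$. That problem is equivalent to finding a king in a tournament, and its published bounds are $\Omega(n^{4/3})$ and $O(n^{3/2})$~\cite{SSW03,AFHN15}; see~\cite{ILM26} for recent progress on a relaxation.

\section{Simple results}
\label{sec:simple}
Throughout the paper, write
\[
w_k=2^{-k(k+1)/2}\qquad\text{and}\qquad c_k=\prod_{j=1}^k\frac1{2^j-1}.
\]

\subsection{Lower bounds}

\begin{lemma}
\label{lem:lower}
If $k=\lfloor t\rfloor+1\le\log n$, then $\cE_n^{\ko,\non}(t)\ge w_k$.
\end{lemma}
\begin{proof}
Use Example~\ref{ex:ladder} and fix the leaf of $z_0$. The last $k$ subtrees joining its path to the root have sizes $n/2^k,\ldots,n/2$. With probability at least $2^{-k}\cdots2^{-1}=w_k$, they contain $z_1,\ldots,z_k$ respectively. Then $z_1$ eliminates $z_0$, $z_2$ eliminates $z_1$, and so on. The output is $z_k$, whose error is $k>t$.
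\end{proof}

The same input works against brackets of any shape. A \emph{bracket algorithm} chooses a rooted binary tree and an assignment of the inputs to its $n$ leaves, possibly at random, before making any comparison. It then advances winners toward the root. The next proof rests on the fact that complete binary trees asymptotically minimize the density of induced caterpillars~\cite{CSW17,D18}. We include the short argument in the form that we need.

\begin{theorem}
\label{thm:brackets}
Let $k=\lfloor t\rfloor+1$ and $n\ge k^2/w_k$. Every bracket algorithm $\cA$ has $\cE_n^{\cA,\non}(t)\ge w_k$.
\end{theorem}
\begin{proof}
Assign the values of Example~\ref{ex:ladder} to the indices in random order, and fix the tree. Call the placement \emph{nested} if, for each $i\ge1$, some subtree contains $z_0,\ldots,z_{i-1}$ but not $z_i$. In a nested placement, the smallest subtree containing $z_0,\ldots,z_i$ contains no later $z_j$, and by induction $z_i$ wins it. Hence $z_k$ is the output.

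Attach an infinite complete binary tree below each leaf. Place each $z_i$ independently, by choosing a uniform original leaf and then a uniform infinite path below it. We claim that the probability $p_k$ of a nested placement is at least $c_k$.

If the original tree is a single leaf, then $p_0=1$ and $p_k=2^{-k}(p_k+p_{k-1})$, so $p_k=c_k$. Otherwise, let the root split the leaves in proportions $\alpha$ and $\beta$. A nested placement either puts everything on one side or separates only $z_k$ from the rest. By induction on the tree,
\[
p_k\ge c_k\left[\alpha^{k+1}+\beta^{k+1}+(2^k-1)(\alpha^k\beta+\alpha\beta^k)\right]\ge c_k(\alpha+\beta)^{k+1}=c_k.
\]
The second inequality uses $\alpha^j\beta^{k+1-j}+\alpha^{k+1-j}\beta^j\le\alpha^k\beta+\alpha\beta^k$ for $1\le j\le k$.

Two of the $z_i$ share an original leaf with probability at most $k^2/n\le w_k$. Given that none do, their leaves form a uniform placement. Such a placement is therefore nested with probability at least $c_k-w_k\ge w_k$. Averaging gives a fixed input order with the same bound.
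\end{proof}

\subsection{Two elementary upper bounds}
An input of level at most $j$ is certain to beat every opponent that an input of level at least $j+3$ could beat. In the language of tournament solutions, it \emph{covers} that input~\cite{M80}. The first lemma turns this relation into a supermartingale.

\begin{lemma}
\label{lem:cover}
Suppose that at most a fraction $F$ of the survivors have level above $j$. Then the output has level at least $j+3$ with probability at most $F$.
\end{lemma}
\begin{proof}
Call an input \emph{strong} if its level is at most $j$, and \emph{weak} if its level is at least $j+3$. Let $L$ be the number of weak survivors. Set $Z=L/(L+A_j)$, with $Z=0$ when $L=0$. Initially $Z\le F$, and at the end $Z$ is the indicator that the output is weak. It suffices to show that $Z$ is a supermartingale.

Let $S$ be the set of strong and weak survivors. Generate a round by drawing a uniform matching and then permuting the members of $S$ uniformly among their places. Call a pair \emph{relevant} if one member is in $S$ and the other is in $S$ or has level $j+2$. The number $R$ of relevant pairs does not depend on the permutation.

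Let $B$ count the relevant pairs in which every member from $S$ is weak. A weak input can survive only in such a pair, since it loses to all inputs of level at most $j+1$. Each of the other $R-B$ relevant pairs has a strong winner. Whatever the adversary does, the next value of $Z$ is thus at most $B/R$ if $R>0$, and is $0$ if $R=0$.

Under the permutation, any given place of $S$ receives a weak input with probability $Z$. Hence $\EE[B\mid R]\le RZ$.
\end{proof}

The second lemma shows that even a small fraction of good inputs protects the output.

\begin{lemma}
\label{lem:spread}
From any state and for all integers $j,r\ge0$, the output has level at least $j+r+3$ with probability at most $\exp(-2^rA_j/N)$.
\end{lemma}
\begin{proof}
We may assume $A_j\ge1$. If fewer than $r$ rounds remain, the probability is zero by~\eqref{eq:onestep}.

Otherwise, the next $r$ rounds divide the current survivors into blocks of size $2^r$, each with one winner. This partition is uniform, because each round pairs the existing blocks uniformly whoever has won them. Let $F$ be the fraction of blocks containing no input of level at most $j$. Then
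\[
\EE[F]\le(1-A_j/N)^{2^r}\le\exp(-2^rA_j/N).
\]
By~\eqref{eq:onestep}, every other block has a winner of level at most $j+r$. Apply Lemma~\ref{lem:cover} at that time, with $j+r$ in place of $j$, and take expectations.
\end{proof}

\section{The error of knock-out}
\label{sec:main}
We prove the following bound for any assignment of levels.

\begin{theorem}
\label{thm:levels}
There is an absolute constant $C$ such that, if some input has level $0$, then for every $k\ge0$ and every adaptive adversary, the output of $\ko$ has level at least $k$ with probability at most $Cw_k$.
\end{theorem}

Theorem~\ref{thm:main} follows from this, Lemma~\ref{lem:lower}, and~\eqref{eq:onestep}, because an output below $x^*-t$ has level at least $\lfloor t\rfloor+1$.

By Lemma~\ref{lem:spread}, the adversary must remove the best inputs while their near rivals are still rare. We first bound the chance of doing this once, and then iterate.

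\subsection{Losing the top level}
Fix $0<\rho\le1/4$, and call a state \emph{crowded} if $A_2>\rho N$. Start from a state with $A_0\ge1$. Let $\tau$ be the number of rounds until the state is crowded or $A_0=0$. This time is finite, since a lone survivor of level $0$ forms a crowded state.

We say that a \emph{descent} occurs if $A_0=0$ at time $\tau$. After a descent the least level is exactly $1$, by~\eqref{eq:onestep}.

\begin{lemma}
\label{lem:descent}
The following hold for every adaptive adversary.
\begin{enumerate}
\item[(a)] A descent has probability at most $4\rho$.
\item[(b)] If initially $A_0\ge2$, a descent has probability at most $36\rho^2$.
\item[(c)] For each $s\ge1$, the probability that a descent occurs in the round that starts with $2^s$ survivors, and leaves $A_1=1$, is at most $1/(2^s-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the initial state is crowded, there is no descent. So assume $\tau\ge1$, and let $Y_u$ be the value of $A_1/N$ after $u$ rounds.

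An input of level at most $1$ survives whenever its opponent has level at least $3$. Before time $\tau$, this has probability $1-(A_2-1)/(N-1)\ge1-\rho$. Since $N$ halves in each round, for $u<\tau$ we get
\[
\EE[Y_{u+1}\mid\text{first $u$ rounds}]\ge2(1-\rho)Y_u\ge\tfrac32Y_u.
\]
Also $Y_\tau\le2Y_{\tau-1}\le2\rho$, because $A_1$ cannot increase. Summing the expected increments up to the bounded stopping time $\tau$ gives
\begin{equation}
\label{eq:exposure}
\EE\sum_{u<\tau}Y_u\le2\,\EE[Y_\tau-Y_0]\le4\rho.
\end{equation}

(a) Before each round, mark one survivor of level $0$. A descent in that round requires the marked input to meet an opponent of level at most $1$. This has conditional probability $(A_1-1)/(N-1)\le Y_u$. Now apply~\eqref{eq:exposure}.

(b) While $A_0\ge2$, mark two survivors of level $0$. For $A_0$ to fall directly to $0$, both must meet opponents of level exactly $1$. This has conditional probability at most $Y_u^2\le\rho Y_u$. By~\eqref{eq:exposure}, such descents have total probability at most $4\rho^2$.

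For $A_0$ to fall to $1$, at least one marked input must lose, which has conditional probability at most $2Y_u$. So this happens by time $\tau$ with probability at most $8\rho$. From the resulting state, a descent has probability at most $4\rho$ by (a). The total is at most $4\rho^2+32\rho^2$.

(c) Condition on a state before time $\tau$ with $N=2^s$, and write $a=A_1$. The marked input must lose to an opponent of level $1$, so we may assume $a\ge2$. That opponent must be the only survivor of level at most $1$. Hence each of the other $a-2$ inputs of level at most $1$ must meet an opponent of level exactly $2$.

Reveal the opponents one at a time, starting with that of the marked input. The first requirement holds with probability at most $(a-1)/(N-1)$. Each later one has conditional probability at most $A_2/(N-2a)\le\rho/(1-2\rho)\le1/2$. The product is at most
\[
\frac{(a-1)2^{-(a-2)}}{N-1}\le\frac1{N-1}.\qedhere
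\]
\end{proof}

The bound in (c) is exactly the chance that two given survivors meet, as they must in the ladder. A descent that leaves several best inputs may be more likely, but (b) makes the following descent much less likely.

\subsection{Proof of Theorem~\ref{thm:levels}}
Let $U_k(s)$ be the largest probability that the output has level at least $k$, over all adaptive adversaries and all states with $2^s$ survivors and $A_0\ge1$. Let $U_k=\sup_sU_k(s)$. Let $M_k$ be the corresponding supremum over states of any size with $A_0\ge2$.

For $k\ge15$, put $\rho_k=k^22^{5-k}\le1/4$ and apply Lemma~\ref{lem:descent} with $\rho=\rho_k$. If no descent occurs, the state at time $\tau$ is crowded. Lemma~\ref{lem:spread}, with $j=2$ and $r=k-5$, then bounds the probability of output level at least $k$ by $e^{-k^2}$. If a descent occurs, we subtract $1$ from all levels and face the same problem with $k-1$. Therefore
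\begin{align}
M_k&\le e^{-k^2}+36\rho_k^2\,U_{k-1},\label{eq:M}\\
U_k(s)&\le e^{-k^2}+4\rho_kM_{k-1}+\sum_{u=1}^s\frac{U_{k-1}(u-1)}{2^u-1}.\label{eq:U}
\end{align}
The last two terms of~\eqref{eq:U} account for descents that leave $A_1\ge2$ and $A_1=1$, respectively.

We compare $U_k(s)$ with the solution of the recursion that keeps only the last term. Let $g_0(s)=1$ and
\[
g_k(s)=\sum_{u=1}^s\frac{g_{k-1}(u-1)}{2^u-1}=\sum_{1\le u_1<\cdots<u_k\le s}\ \prod_{i=1}^k\frac1{2^{u_i}-1}.
\]
For $s\ge k$, the term with $u_i=i$ shows that $g_k(s)\ge w_k$. For an upper bound, let $\kappa=\prod_{j\ge1}(1-2^{-j})^{-1}<3.5$. Summing geometric series over the gaps $u_i-u_{i-1}$, where $u_0=0$, gives
\[
g_k(s)\le\kappa\sum_{1\le u_1<\cdots<u_k}2^{-(u_1+\cdots+u_k)}=\kappa c_k\le\kappa^2w_k\le13w_k.
\]

Let $D_k$ be the least number such that $U_j(s)\le D_kg_j(s)$ for all $j\le k$ and all $s$. By~\eqref{eq:onestep}, $U_j(s)=0$ for $s<j$, so $1\le D_k\le1/w_k$. For $k\ge16$ and $s\ge k$, substituting~\eqref{eq:M} into~\eqref{eq:U} yields
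\[
U_k(s)\le D_{k-1}g_k(s)+2e^{-(k-1)^2}+144\rho_k\rho_{k-1}^2\cdot13D_{k-1}w_{k-2}.
\]
Here $w_{k-2}=2^{2k-1}w_k$, while $\rho_k\rho_{k-1}^2=O(k^62^{-3k})$ and $e^{-(k-1)^2}=O(2^{-k}w_k)$. Since $w_k\le g_k(s)$, we obtain
\[
D_k\le\left(1+O(k^62^{-k})\right)D_{k-1}.
\]
The product of these factors converges, so $D=\sup_kD_k$ is finite. Hence $U_k\le13Dw_k$ for all $k$.\qed

\begin{corollary}
\label{cor:tournament}
Run $\ko$ on any tournament graph, with edges directed from winners to losers, and fix a vertex $z$. With probability at least $1-Cw_k$, the output has a directed path to $z$ of length less than $k$.
\end{corollary}
\begin{proof}
The directed distances to $z$, capped at $h+1$, are levels. By~\eqref{eq:onestep}, the output's level is at most $h$, so it equals its distance to $z$.
\end{proof}

Theorem~\ref{thm:brackets} covers only brackets fixed before play, which leaves the following question.

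\begin{openq}
Can an algorithm that discards every loser achieve error probability $o(w_k)$ for arbitrarily large $n$, by choosing its pairings according to earlier outcomes?
\end{openq}

\section{Application to density estimation}
\label{sec:density}
Let $p_1,\ldots,p_n$ be known densities, and let $\mu$ be the empirical distribution of $m$ independent samples from an unknown density $p_0$. For $i<j$, let $S_{ij}=\{x:p_i(x)>p_j(x)\}$. The Scheff\'e test selects whichever of $p_i$ and $p_j$ gives $S_{ij}$ a probability closer to $\mu(S_{ij})$. Write
\[
d_i=\|p_i-p_0\|_1,\qquad d^*=\min_id_i,\qquad\eta=4\max_{i<j}|p_0(S_{ij})-\mu(S_{ij})|.
\]
By~\cite[Theorem 6.1]{DL01}, the selected density has distance at most $3\min\{d_i,d_j\}+\eta$ from $p_0$.

\begin{theorem}
Let $\hat p$ be the output of $\ko$ with the Scheff\'e test as comparator. For an absolute constant $C'$,
\[
\EE\|\hat p-p_0\|_1\le C'\left(d^*+\sqrt{\frac{\log n}{m}}\right).
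\]
\end{theorem}
\begin{proof}
Condition on the samples. If $p_i$ beats $p_j$, then $d_i+\eta/2\le3(d_j+\eta/2)$. Assign to $p_i$ the least $\ell\in\{0,\ldots,h\}$ with $d_i+\eta/2\le3^\ell(d^*+\eta/2)$, or $h+1$ if there is none. These numbers are levels, and the output has level at most $h$. By Theorem~\ref{thm:levels}, its conditional expected distance is at most
\[
(d^*+\eta/2)\cdot C\sum_{k\ge0}3^kw_k.
\]
The series converges. Hoeffding's inequality and a union bound give $\EE[\eta]=O(\sqrt{(\log n)/m})$.
\end{proof}

More elaborate algorithms attain the optimal factor $3$ in nearly linear time~\cite{ABS24,Z26}. The theorem shows that a constant factor is already achieved by $n-1$ tests, with each candidate discarded at its first loss.

\section{Knock-out with a public bracket}
\label{sec:public}

\subsection{Problem statement}
Now suppose that the random bracket is announced before the first match. The inputs are still fixed beforehand, but the adversary can plan all close comparisons together, as in the manipulation of cup competitions by thrown games~\cite{RW09}. Let $\Delta(\cX)$ be the largest error that it can force. This is a random variable determined by the bracket.

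\begin{theorem}
\label{thm:public}
For all sufficiently large $n=2^h$, the following hold.
\begin{enumerate}
\item[(a)] For every $\cX$, with probability at least $1-1/h$, we have $\Delta(\cX)\le\sqrt{2h}+\log h+9$.
\item[(b)] For some $\cX$, with probability at least $1-2/n$, we have $\Delta(\cX)\ge\sqrt{2h}-\log h-9$.
\end{enumerate}
\end{theorem}

\subsection{Upper bound}
We find a level that has too few inputs to eliminate the inputs above it.

\begin{proof}[Proof of Theorem~\ref{thm:public}(a)]
Here $A_j$ counts the original inputs of level at most $j$. Put $m=\lceil\sqrt{2h}\rceil$ and $b=\lceil\log h\rceil+7$. If $A_{j+1}\ge2^{m-j}A_j$ for all $0\le j<m$, then $A_m\ge2^{m(m+1)/2}>n$. So there is a $j<m$ for which, with $r=m-j+b-1$,
\begin{equation}
\label{eq:ratio}
A_{j+1}<2^{r+1-b}A_j.
\end{equation}
For large $h$ we have $b\le r\le h$. Since $j+r=m+b-1$, it suffices to show that every possible output has level at most $j+r$.

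Call a subtree \emph{clean} if it contains no input of level exactly $j+1$. Call it \emph{secure} if it is clean and contains an input of level at most $j$. By~\eqref{eq:onestep}, the winner of a secure subtree has level at most $j$. The winner of its ancestor $r$ rounds later then has level at most $j+r$. Let
\[
u=\max\left\{0,\left\lfloor\log\frac{n}{8A_{j+1}}\right\rfloor\right\},
\]
so that $2^u>n/(16A_{j+1})$.

\emph{Case 1: $u+r\le h$.} Fix a subtree $Q$ of height $u+r$, and call its $2^r$ subtrees of height $u$ blocks. We show that $Q$ has a secure block except with probability $2n^{-2}$.

Suppose $u\ge1$, and place the inputs of level $j+1$ first. The expected number that land in $Q$ is at most $2^r/8$. By a union bound over subsets, at least $2^{r-1}$ land there with probability at most $(e/4)^{2^{r-1}}\le n^{-2}$. Otherwise the clean blocks of $Q$ have at least $2^{u+r-1}$ leaves. By~\eqref{eq:ratio}, the inputs of level at most $j$ all miss these leaves with probability at most
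\[
\exp\left(-A_j2^{u+r-1}/n\right)\le\exp(-2^{b-6})\le n^{-2}.
\]
If $u=0$, any input of level at most $j$ in $Q$ is a secure block, and the last display bounds the failure probability directly.

Thus, with probability at least $1-2/n$, every possible winner at height $u+r$ has level at most $j+r$. The output is one of these winners.

\emph{Case 2: $u+r>h$.} Now $u\ge1$. Consider the $2^r$ subtrees of height $h-r$. It suffices that one of them is secure. At most a fraction $\theta=2^{-r}A_{j+1}$ of them are not clean. The case assumption and~\eqref{eq:ratio} give $\theta\le\min\{1/8,\,2^{1-b}A_j\}$. Place the inputs of level $j+1$ first. The inputs of level at most $j$ then all miss the clean subtrees with probability at most
\[
\theta^{A_j}\le2^{1-b}A_j8^{1-A_j}\le2^{1-b}\le1/h.\qedhere
\]
\end{proof}

\subsection{Lower bound}
We make the value $i$ so rare that the adversary has about $i$ rounds in which to replace it, one step at a time, by the value $0$.

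\begin{proof}[Proof of Theorem~\ref{thm:public}(b)]
Put $y=\lceil\log h\rceil$ and $k=\lfloor\sqrt{2h}-y-7\rfloor$. Define $t_0=0$ and
\[
b_i=t_{i-1}+i+6,\qquad t_i=b_i+y\qquad(1\le i\le k).
\]
Then $t_k=k(k+2y+13)/2\le h$. Independently give each leaf the value $i$ with probability $2^{-b_i}$ for $1\le i\le k$, and the value $0$ otherwise.

Call a subtree \emph{$i$-flexible} if, after all values above $i$ are replaced by $i$, the adversary can give its winner any prescribed value in $\{0,\ldots,i\}$. We show by induction on $i$ that a given subtree of height at least $t_i$ is $i$-flexible with probability at least $1-2/n$. This is trivial for $i=0$.

Let $i\ge1$, truncate the values at $i$, and call the subtrees of height $t_{i-1}$ blocks. A block is \emph{good} if it is $(i-1)$-flexible and does not contain the value $i$. Blocks are independent, and each fails to be good with probability at most
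\[
2^{t_{i-1}}\cdot2^{1-b_i}+2/n\le2^{-i-4}.
\]
Give good blocks \emph{defect} $0$ and other blocks defect $i$. A node whose children have defects $d'\le d''$ gets defect $\max\{d',d''-1\}$.

We claim that a node of defect $d$ can produce some winner of value at most $d$, and can produce every value in $\{d,\ldots,i-1\}$. This is clear for blocks, and whenever $d=i$. Otherwise, take $a\in\{d,\ldots,i-1\}$. By induction, the child of defect $d'$ can produce $a$, and the other child can produce a value at most $d''\le a+1$. The adversary can then let $a$ win, which proves the claim.

Let $q_c(r)$ be the probability that a node $r$ rounds above the blocks has defect at least $c$. This requires that both children have defect at least $c$, or that one has defect at least $c+1$. Thus $q_{i+1}(r)=0$, and for $1\le c\le i$,
\[
q_c(0)\le2^{-i-4},\qquad q_c(r+1)\le q_c(r)^2+2q_{c+1}(r).
\]
The numbers $a_c=2^{-c-3}(1+2^{-c})$ satisfy $a_c^2+2a_{c+1}\le a_c$. Induction on $r$ therefore gives
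\[
q_c(r)\le a_c\,2^{-2^{r+c-i}}.
\]

A subtree of height at least $t_i$ has $r\ge i+y$. Its defect is therefore $0$ except with probability $2^{-2^y}\le1/n$, and then it can produce all of $0,\ldots,i-1$. It also contains the value $i$ except with probability $\exp(-2^y)\le1/n$, and then correct answers produce $i$. This completes the induction.

With probability at least $1-2/n$, the whole bracket is $k$-flexible. In that event $x^*=k$ and the adversary can make a $0$ win. Given the multiset of values, their placement is uniform. Hence some fixed multiset has $\Delta(\cX)\ge k$ with probability at least $1-2/n$.
\end{proof}

\end{document}
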